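\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\newtheorem*{thmSep}{Theorem~\ref{thm:sep}}
\newcommand{\II}{{\cal I}}

\title{Depth First Search in Sublinear Space and Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A depth first search (DFS) tree of an undirected graph on $n$ vertices can be computed from a read-only input in polynomial time with $n+o(n)$ bits of work space. One bit per vertex is spent on remembering which vertices have been visited. It has remained open whether $o(n)$ bits suffice in polynomial time, and such bounds were known only for special classes such as planar graphs.

We answer this question for all undirected graphs. Our algorithm is deterministic, runs in polynomial time, and computes a DFS tree from any given root using $O\big(n(\log\log n)^7/\log n\big)$ bits. We first show that the visited set has a short description if the tree is grown along a small family of paths whose removal leaves only small components. We then construct such a family without ever writing it down. For this we give a procedure that finds a nearly maximal matching between two implicitly given vertex sets, and describes it with $o(n)$ bits so that the mate of a vertex can be recovered from very few membership queries.
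\end{abstract}

\section{Introduction}
Few graph algorithms are used as widely as depth first search (DFS). The linear time algorithms for biconnected and strongly connected components~\cite{Tarjan72} and for planarity~\cite{HT74} are all organised around a DFS tree. We study how much memory is needed to compute such a tree for an undirected graph in polynomial time.

We work in the standard read-only model. The algorithm may read the input graph as often as it likes but cannot modify it. The output is write-only, and the work space is measured in bits. On a graph with $n$ vertices the textbook DFS uses $O(n\log n)$ bits. Asano et al.~\cite{Asano14} and Elmasry, Hagerup and Kammer~\cite{EHK15} reduced this to $O(n)$ bits, and the running time at this space bound was later improved~\cite{Hagerup20}. For undirected graphs, Asano et al.\ also gave a polynomial time algorithm using $n+o(n)$ bits. Two closely related problems are known to need much less than one bit per vertex. Undirected connectivity needs $O(\log n)$ bits~\cite{Reingold08}, and directed reachability can be solved in polynomial time with $n/2^{\Omega(\sqrt{\log n})}$ bits~\cite{BBRS98}.

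For DFS, sublinear space in polynomial time has been achieved only on restricted inputs. Asano et al.~\cite{Asano14} achieved it for directed acyclic graphs. Izumi and Otachi~\cite{IO20} achieved it for planar graphs, with $O(n^{1/2+\epsilon})$ bits, and for graphs of treewidth $O(n^{1/2-\epsilon})$. These works concern the \emph{ordered} DFS, which must follow the order of the adjacency lists and is P-complete~\cite{Reif85}. If any DFS tree is accepted, then the parallel algorithm of Aggarwal and Anderson~\cite{AA88}, derandomised by Fenner, Gurjar and Thierauf~\cite{FGT16}, gives polylogarithmic space, but in superpolynomial time. See~\cite{CDP25} for recent parallel bounds on restricted classes. We know of no earlier polynomial time algorithm that computes any DFS tree of a general undirected graph with $o(n)$ bits.

Our starting point is the semi-streaming algorithm of Khan and Mehta~\cite{KM19}. They replace $n$ passes by $n/k$ passes by attaching to the tree a whole path, paid for by $k$ vertices, in every step. The \emph{components property}~\cite{BCCK16} then allows each remaining component to be treated on its own. We use the same idea to save memory instead of passes: the algorithm keeps one short record per attached path rather than one bit per vertex.

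Several other ingredients are borrowed. Separators made of paths, and the rule of walking to the farther end of a path, are due to Aggarwal and Anderson~\cite{AA88}; the rule is also used in dynamic DFS~\cite{BGT18}. Advancing many searches at once by matchings goes back to Goldberg, Plotkin and Vaidya~\cite{GPV93}, and our version is close to that of Ghaffari, Grunau and Qu~\cite{GGQ23}. Our matching procedure combines the degree peeling and local simulation of Parnas and Ron~\cite{PR07}, a fingerprint argument in the style of Kleitman and Winston~\cite{KW82}, the doubling rule for fractional matchings as used by Fischer~\cite{Fischer17}, and pairwise independent rounding as in Luby~\cite{Luby86}.

\subsection{Our Results}
Our main result is the following.

\begin{theorem}\label{thm:main}
Given a connected undirected graph $G$ on $n$ vertices and a vertex $r$, a DFS tree of $G$ rooted at $r$ can be computed deterministically in polynomial time using $O\big(n(\log\log n)^7/\log n\big)$ bits of work space.
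\end{theorem}

The algorithm prints the parent of every vertex. A disconnected graph is handled by adding a root adjacent to all vertices. The tree is in general not the ordered DFS tree, and we make no attempt to keep the degree of the polynomial small.

The proof has two halves. Call a family of at most $q$ vertex-disjoint paths a \emph{$(q,s)$-separator} if deleting their vertices leaves only components with at most $s$ vertices. The first half shows that oracle access to a separator is enough.

\begin{theorem}\label{thm:sep}
Given a $(q,s)$-separator of a connected undirected graph by an oracle, and an integer $2\le k\le n$, a DFS tree from any given root can be computed in polynomial time using $O\big((q+n/k)\log^2k+s+k\log n\big)$ bits.
\end{theorem}

The second half implements such an oracle with $q=O((n/k)\log k)$ and $s=O(n/k)$, for $k$ slightly below $\log n$. The paths may contain a constant fraction of all vertices, so they cannot be stored. We store $o(n)$ bits of advice instead, and recompute the paths locally whenever they are needed.

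\subsection{Overview}
Section~\ref{sec:prelim} fixes the notation and recalls the invariants under which a DFS tree can be grown path by path. The algorithm is then developed in three stages. Section~\ref{sec:simple} gives a simple algorithm with $n+O(\log n)$ bits, which never backtracks and remembers only a set of visited vertices. Section~\ref{sec:skeleton} compresses this set with the help of a separator and proves Theorem~\ref{thm:sep}. Section~\ref{sec:final} builds the separator by running many searches side by side and proves Theorem~\ref{thm:main}. That section uses our matching procedure as a black box, and the procedure is described in Appendix~\ref{app:matching}.

\section{Preliminaries}\label{sec:prelim}
Let $G=(V,E)$ be a simple connected undirected graph with $V=\{1,\dots,n\}$. Words such as \emph{smallest} refer to this numbering. Logarithms are to base $2$. We assume that $n$ exceeds a sufficiently large constant, since smaller inputs can be handled by the textbook algorithm. A rooted spanning tree is a DFS tree exactly when every edge of $G$ joins an ancestor to a descendant. We use the following notation.
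\begin{itemize}[itemsep=0pt]
\item $T$: the tree being built. A vertex counts as its own ancestor.
\item $par(v)$: the parent of $v$ in $T$.
\item $N(S)$: the set of vertices with a neighbour in $S$.
\item $\nu(B)$: the size of a maximum matching of a graph $B$.
\item $L=\lceil\log n\rceil$ and $\lambda=\log\log n$.
\end{itemize}

A vertex set is \emph{given by an oracle} if we can ask whether a vertex belongs to it. For a family of disjoint paths, the oracle also returns the predecessor and the successor of the vertex on its path. Bounds for an algorithm with an oracle count each call as one step and exclude the space of the oracle. When the oracle is replaced by an algorithm, the two space bounds add and the two time bounds multiply. Hence a constant number of such replacements preserves polynomial time.

We use Reingold's theorem~\cite{Reingold08}: whether two vertices of an undirected graph are connected can be decided deterministically with $O(\log n)$ bits, and hence in polynomial time. In particular this applies to the subgraph induced by a set given by an oracle.

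We cannot afford $\log n$ bits for each item that we store. The following standard encoding avoids this cost (see Appendix~\ref{app:proofs} for the proof).

\begin{lemma}[Packed lists]\label{lem:packed}
A list of at most $t$ records, each consisting of a vertex (its key) and $b$ further bits, can be maintained in $O\big(t(b+\log(2+n/t))+\log n\big)$ bits. Records with equal keys are kept in order of insertion. Reading, inserting or changing a record takes polynomial time.
\end{lemma}

Following Khan and Mehta~\cite{KM19}, we grow $T$ while maintaining two invariants.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Invariants:}
\begin{enumerate}[leftmargin=1cm,itemsep=0pt]
\item[$\II_1$:] Every edge of $G$ with both ends in $T$ joins an ancestor to a descendant.
\item[$\II_2$:] For every component $C$ of $G-V(T)$, the neighbours of $C$ in $T$ all lie on one path descending from the root.
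\end{enumerate}}}
\medskip

We need the components property of Baswana et al.~\cite{BCCK16} in the following form.

\begin{lemma}[Components Property]\label{lem:components}
Suppose $\II_1$ and $\II_2$ hold. Let $C$ be a component of $G-V(T)$, and let $x$ be its deepest neighbour in $T$. If $p$ is any path in $C$ whose first vertex is adjacent to $x$, then hanging $p$ from $x$ preserves both invariants.
\end{lemma}
\begin{proof}
By $\II_2$, every neighbour of $C$ in $T$ is an ancestor of $x$. So every neighbour of a vertex of $C$ in the enlarged tree lies on the path from the root to the last vertex of $p$. This gives $\II_1$ for the edges at $p$, and $\II_2$ for the components of $C-V(p)$. The other components have no neighbour on $p$.
\end{proof}

\section{Simple Algorithm}\label{sec:simple}
Consider the following procedure, where $C$ is a connected vertex set and $y\in C$.

\medskip
\noindent\textsc{Grow}$(C,y)$:
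\begin{enumerate}[itemsep=0pt]
\item Choose a path $p$ in $C$ starting at $y$, and add it to $T$ as a descending path.
\item For each component $C'$ of $C-V(p)$, let $x'$ be the last vertex of $p$ with a neighbour in $C'$, and let $y'$ be the smallest such neighbour. Set $par(y')=x'$ and call \textsc{Grow}$(C',y')$.
\end{enumerate}

The vertex $x'$ exists because $C$ is connected, and it is the deepest neighbour of $C'$ in $T$. The invariants hold trivially after the first path is added. Hence, by Lemma~\ref{lem:components}, \textsc{Grow}$(V,r)$ builds a DFS tree rooted at $r$, however the paths are chosen.

For a call \textsc{Grow}$(C,y)$, let $Z$ be the union of the paths chosen by the calls enclosing it. By induction, $C$ is the component of $y$ in $G-Z$. We shall always choose $p$ by a deterministic \emph{rule} that depends only on $Z$ and $y$. A rule therefore defines one fixed DFS tree. To find the parent of a vertex $v$ in this tree, it suffices to follow the calls whose set $C$ contains $v$.

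\medskip
\noindent\textsc{Trace}$(v)$: Start with $Z=\emptyset$, $y=r$ and $x=\bot$, and repeat the following.
\begin{enumerate}[itemsep=0pt]
\item Let $p$ be the path chosen by the rule for $Z$ and $y$.
\item If $v$ lies on $p$, return its predecessor on $p$, or return $x$ if $v=y$.
\item Add the vertices of $p$ to $Z$. Let $x$ be the last vertex of $p$ with a neighbour in the component of $v$ in $G-Z$, and let $y$ be the smallest such neighbour.
\end{enumerate}

There are at most $n$ iterations, and the component of $v$ is recognised by Reingold's algorithm. The procedure never backtracks, so apart from the current path and a few vertices it only has to remember the \emph{set} $Z$. Running it for $v=1,\dots,n$ prints the tree.

The simplest rule takes $p$ to be the single vertex $y$ and stores $Z$ as a bit vector. If we run this on a subgraph, we index the bit vector by rank within the subgraph, and recompute ranks by counting. This gives the following lemma, which is essentially the $n+o(n)$ bound of Asano et al.~\cite{Asano14}.

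\begin{lemma}\label{lem:simple}
Let $C$ be a connected set of at most $s$ vertices, given by an oracle. The parent of any vertex in a fixed DFS tree of $G[C]$, rooted at the smallest vertex of $C$, can be computed in polynomial time using $s+O(\log n)$ bits.
\end{lemma}

\section{Computing DFS from a separator}\label{sec:skeleton}
We now choose the rule so that $Z$ always has a short description. Call a family of disjoint paths a \emph{$k$-skeleton} if each path has at most $k$ vertices, and each component left by deleting the paths has at most $k$ vertices. We call these components \emph{pockets}. We first turn a separator into a skeleton.

\begin{lemma}\label{lem:refine}
Given a $(q,s)$-separator by an oracle, we can implement an oracle for a $k$-skeleton with at most $q+2n/k$ paths in polynomial time using $O(s+\log n)$ bits.
\end{lemma}
\begin{proof}
For each component left by the separator, take the DFS tree of Lemma~\ref{lem:simple}. Membership in a component is tested by Reingold's algorithm. Call a vertex \emph{large} if its subtree has more than $k$ vertices. Link every large vertex to its smallest large child, if it has one. This partitions the large vertices into paths. Each path ends at a large vertex with no large child. The subtrees of these end vertices are disjoint, so there are at most $n/k$ such paths.

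The vertices that are not large form subtrees with at most $k$ vertices each. No edge joins two of these subtrees, since we used DFS trees. So the separator together with the new paths leaves components with at most $k$ vertices. Finally, cut every path after each $k$-th vertex. This adds at most $n/k$ paths.

Subtree sizes are found by following parent pointers from every vertex, and positions on a path are found by following predecessors. Both need only $O(\log n)$ further bits.
\end{proof}

\subsection{Algorithm}
Fix a $k$-skeleton with at most $q'=q+2n/k$ paths. Our rule maintains the following invariant, which holds for $Z=\emptyset$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Invariant $\II_S$:} On each skeleton path, the vertices outside $Z$ form one subpath, possibly empty. We call it the \emph{remainder} of the path.}}
\medskip

Let $C$ be the component of $y$ in $G-Z$. If $C$ contains no skeleton vertex, then it lies inside a pocket, and we choose $p=(y)$. Otherwise $p$ consists of a \emph{route} followed by a \emph{segment}.

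If $y$ is a skeleton vertex, the route is empty and we put $z=y$. If not, let $A$ be the pocket containing $y$. Since $C$ is connected and contains a skeleton vertex, some vertex $w$ in the component of $y$ in $G[A\setminus Z]$ has a skeleton neighbour $z\notin Z$. Take the lexicographically smallest such pair $(w,z)$. The route is the lexicographically smallest shortest path from $y$ to $w$ in $G[A\setminus Z]$.

The vertex $z$ lies on the remainder of some skeleton path. This remainder is connected and avoids $Z$, so it lies in $C$. The segment runs from $z$ to the farther end of the remainder, with ties broken towards the first vertex of the skeleton path. Thus $p$ is a path in $C$ starting at $y$, and adding it to $Z$ preserves $\II_S$.

\subsection{Analysis}
Consider one run of \textsc{Trace}$(v)$. A segment takes more than half of a remainder. So each skeleton path supplies at most $\log k+1$ segments. Every route is followed by a segment, so there are $O(q'\log k)$ routes. We store $Z$ in three parts.
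\begin{enumerate}[itemsep=0pt]
\item For each skeleton path that meets $Z$ we keep one record. Its key is the first vertex of the path, and it holds the positions of the two ends of the remainder, or a flag if the remainder is empty.
\item For each nonempty route we keep one record. Its key is the smallest vertex of the pocket, and it holds the ranks of $y$ and $w$ within the pocket.
\item Once $C$ contains no skeleton vertex, at most $k$ more vertices can join $Z$. We list them explicitly.
\end{enumerate}
Each record has $O(\log k)$ bits besides its key. As $q'\ge n/k$, Lemma~\ref{lem:packed} stores all the records in $O(q'\log^2k+\log n)$ bits.

To test whether a skeleton vertex is in $Z$, we compare its position with the record of its path. For a vertex in a pocket $A$, we list $A$ by breadth first search and replay the routes recorded for $A$ in order of insertion. This recovers the routes correctly, because each route is determined by its two ends and by the earlier routes in $A$. We then check the explicit list. The test takes polynomial time and $O(k\log n)$ bits. The current path $p$ has at most $2k$ vertices and fits in the same space.

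The connectivity tests, the membership test for $Z$ and the oracle of Lemma~\ref{lem:refine} are nested to constant depth. We have therefore proved the following.

\begin{thmSep}
Given a $(q,s)$-separator of a connected undirected graph by an oracle, and an integer $2\le k\le n$, a DFS tree from any given root can be computed in polynomial time using $O\big((q+n/k)\log^2k+s+k\log n\big)$ bits.
\end{thmSep}

\section{Final algorithm}\label{sec:final}
It remains to provide the separator. Think of running a DFS until half of the vertices are visited. Its stack is a path that separates the finished vertices from the unvisited ones. We would like to recompute the state of a vertex in this search on demand, but the search has too many dependent steps. So we run about $n/k$ searches side by side, which takes only $k$ rounds and leaves about $n/k$ stacks. We then repeat this inside the two halves.

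The parameters are
\[
k=\Big\lfloor\frac{\log n}{\lambda^4}\Big\rfloor,\qquad J=\lceil\log k\rceil,\qquad
s_j=\frac{n}{2^j}\Big(1+\frac4k\Big)^j,\qquad h_j=\Big\lceil\frac{s_j}{k}\Big\rceil\qquad(0\le j\le J).
\]
For large $n$ we have $(1+4/k)^J\le2$ and $s_j\ge n/(2k)\ge k\ge4$. Consequently,
\begin{equation}\label{eq:par}
s_j\le\frac{2n}{2^j},\qquad h_j\le\frac{2s_j}{k}\le\frac{s_j}2,\qquad 2^jh_j\le\frac{4n}k,\qquad \frac{s_j}2+h_j\le s_{j+1}.
\end{equation}

\subsubsection*{Parts and frozen paths}
The construction has phases $0,\dots,J-1$. At all times a vertex is either \emph{frozen} or belongs to a \emph{part}. Initially $V$ is a single part. The following invariant holds after $j$ phases.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Invariant $\II_P$:}
\begin{enumerate}[leftmargin=1.1cm,itemsep=0pt]
\item[$\II_{P_1}$:] The parts have distinct $j$-bit labels. Each has at most $s_j$ vertices, and no edge joins two different parts.
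\item[$\II_{P_2}$:] The frozen vertices are partitioned into at most $5jn/k$ paths.
\end{enumerate}}}

\subsubsection*{Succinct matchings}
In each round the searches compete for unvisited vertices, and a matching decides who advances. We cannot store this matching. Nor can we recompute a vertex's mate by inspecting the states of all its neighbours, since that would multiply the running time by $n$ in every round. The next lemma, proved in Appendix~\ref{app:matching}, removes both obstacles.

\begin{lemma}[Succinct matching]\label{lem:matching}
Let $U$ and $W$ be disjoint vertex sets given by an oracle, with $|U|\le a\le n$. Let $B$ be the bipartite graph of all edges of $G$ between $U$ and $W$. In polynomial time and $O\big(a\log(2+n/a)+n/L^3\big)$ bits, we can compute a string $\sigma$ of $O(n/L^3)$ bits and a list $X$ of at most $4n/L^4$ vertices. The string determines a matching $M$ of $B$ with the following properties.
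\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every edge of $B$ with both ends unmatched has an end in $X$.
\item Given $\sigma$, we can find the mate of a vertex, or report that it has none, in polynomial time and polylogarithmic space, with at most $F=2^{O(\lambda^3)}$ oracle calls.
\end{enumerate}
\end{lemma}

\subsection{Processing of a phase}
During phase $j$, a vertex of a part is \emph{fresh}, \emph{stacked} or \emph{dead}. At the beginning of the phase all of them are fresh. The stacked vertices form stacks, each of which is a path ending at its \emph{top}. The phase has $k$ rounds. A part is \emph{active} in a round if it has more than $s_j/2$ fresh vertices when the round begins. Each round has two steps.

\begin{description}[itemsep=2pt]
\item[Start.] In each active part, the smallest fresh vertices become new one-vertex stacks, until the part has exactly $h_j$ nonempty stacks. There are enough fresh vertices by~\eqref{eq:par}.
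\item[Move.] Let $U$ be the set of tops and $W$ the set of fresh vertices, in all active parts together. Obtain $M$ and $X$ from Lemma~\ref{lem:matching}. Every matched top pushes its mate onto its stack. Every unmatched top is popped and becomes dead.
\end{description}

By $\II_{P_1}$, every edge of $M$ lies inside a part. By~\eqref{eq:par}, we may take $a=4n/k$ in Lemma~\ref{lem:matching}. After the $k$ rounds, the phase ends with one more step.

\begin{description}
\item[Close.] All nonempty stacks become frozen paths. Every fresh or dead vertex that occurs in a list $X$ of this phase becomes a frozen path of one vertex. Each part is then replaced by two parts: its remaining dead vertices append $0$ to their label, and its remaining fresh vertices append $1$.
\end{description}

\begin{lemma}\label{lem:phase}
Each phase preserves $\II_P$.
\end{lemma}
\begin{proof}
Fix a part. Once it is inactive, nothing changes in it until the Close step. In each round in which it is active, the Move step performs exactly $h_j$ pushes and pops in it. Suppose it still has more than $s_j/2$ fresh vertices after $k$ rounds. Then it was active throughout, so at least $kh_j\ge s_j$ such operations were performed. But fewer than $s_j/2$ of its vertices have ever been stacked, and each is pushed at most once and popped at most once. This is a contradiction. So the part ends with at most $s_j/2\le s_{j+1}$ fresh vertices.

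If the part was never active, it has no dead vertices. Otherwise it had fewer than $s_j/2$ dead vertices at the beginning of its last active round, and this round added at most $h_j$. So it ends with at most $s_{j+1}$ dead vertices.

Next let $u$ be dead and $w$ be fresh just before the Close step, and suppose they are adjacent. By $\II_{P_1}$ they lie in the same part. Consider the Move step in which $u$ died. There $u$ was an unmatched vertex of $U$. Since $w$ stayed fresh through the whole phase, it was an unmatched vertex of $W$. By Lemma~\ref{lem:matching}(a), the list $X$ of that round contains $u$ or $w$, and this vertex gets frozen. Hence no edge joins the two new parts. This proves $\II_{P_1}$.

Finally, the phase freezes at most $2^jh_j\le4n/k$ stacks, and at most $k\cdot4n/L^4\le n/k$ single vertices. This proves $\II_{P_2}$.
\end{proof}

\subsection{Algorithm}
We now carry out this process without storing the states of the vertices. The \emph{state} of a vertex consists of its status (frozen, fresh, stacked or dead), its label, and its predecessor and successor on its stack or frozen path. It has $O(\log n)$ bits. For every round we store only the following \emph{advice}:
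\begin{enumerate}[itemsep=0pt]
\item for each label, whether the part is active, and the largest vertex that became a new stack in it in the Start step (or $0$ if there is none);
\item the string $\sigma$ and the list $X$ of the Move step.
\end{enumerate}

\begin{lemma}\label{lem:query}
Given the advice of the steps performed so far, the current state of any vertex can be computed in polynomial time using polylogarithmic additional space.
\end{lemma}
\begin{proof}
The initial state is the same for all vertices. We compute the state of $v$ after a step by recursively asking for states before that step.

For a Start or Close step, the new state of $v$ is determined by its old state and the advice. So one recursive call suffices.

For a Move step, one recursive call tells us whether a given vertex is in $U$ or in $W$. By Lemma~\ref{lem:matching}(b), a mate can therefore be found with $F$ recursive calls. The state of $v$ changes in only four cases.
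\begin{itemize}[itemsep=0pt]
\item If $v\in U$ is matched, its mate becomes its successor.
\item If $v\in W$ is matched, it becomes stacked, with its mate as predecessor.
\item If $v\in U$ is unmatched, it becomes dead.
\item If the successor of $v$ is an unmatched vertex of $U$, then $v$ becomes a top.
\end{itemize}
So we need only the old states and the mates of $v$ and of its successor. This takes at most $2F+2$ recursive calls.

There are $R=kJ=O(\log n/\lambda^3)$ rounds in total. The recursion therefore has depth $O(R)$, and the number of calls in it is at most
\[
O(R)\cdot(2F+2)^R=O(R)\cdot2^{O(\lambda^3)\cdot O(\log n/\lambda^3)}=n^{O(1)}.
\]
Apart from its recursive calls, each call takes polynomial time and polylogarithmic space, with bounds that do not depend on the round. The lemma follows.
\end{proof}

The algorithm computes the advice round by round. For a Start step, it queries the states of all vertices, counts the fresh vertices and the tops in each part, and finds the thresholds. For a Move step, it runs the procedure of Lemma~\ref{lem:matching}, answering the oracle calls by Lemma~\ref{lem:query}. After the last phase, Lemma~\ref{lem:query} serves as an oracle for the frozen paths, and the algorithm applies Theorem~\ref{thm:sep}.

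\subsection{Correctness and Analysis}
By Lemma~\ref{lem:phase}, $\II_P$ holds after $J$ phases. Since $s_J\le2n/k$, the frozen paths form a $(q,s)$-separator with
\[
q=5Jn/k=O\big((n/k)\log k\big)\qquad\text{and}\qquad s=2n/k.
\]
Hence Theorem~\ref{thm:sep} produces a DFS tree rooted at $r$.

Computing the advice of one round takes polynomially many state queries. So does the application of Theorem~\ref{thm:sep}. Each query takes polynomial time by Lemma~\ref{lem:query}, so the total time is polynomial.

The advice of one round has $O(2^J\log n+n/L^3)=O(n/L^3)$ bits. As $R\le L$, all the advice fits in $O(n/L^2)$ bits. The procedure of Lemma~\ref{lem:matching} needs $O((n/k)\log k)$ bits, which are reused in every round. Theorem~\ref{thm:sep}, with the same value of $k$, needs
\[
O\Big(\frac nk\log^3k\Big)=O\Big(\frac{n\lambda^7}{\log n}\Big)
\]
bits, and this term dominates the others. This completes the proof of our main theorem.

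\begin{thmMain}
Given a connected undirected graph $G$ on $n$ vertices and a vertex $r$, a DFS tree of $G$ rooted at $r$ can be computed deterministically in polynomial time using $O\big(n(\log\log n)^7/\log n\big)$ bits of work space.
\end{thmMain}

\section{Conclusion}
We have shown that a DFS tree of any undirected graph can be computed in polynomial time with $o(n)$ bits. The saving over one bit per vertex is a factor of almost $\log n$.

The saving is limited by a single step. Our separator takes about $k$ rounds to build, and recomputing through these rounds takes time exponential in $k$. Theorem~\ref{thm:sep} holds for every $k$, so a better way of building the separator would immediately improve the space bound. We leave open whether $n/2^{\Omega(\sqrt{\log n})}$ bits, or even $n^{1-\epsilon}$ bits, suffice. Our methods do not cover directed graphs or the ordered DFS tree, because they rely on walking along a path in either direction and on choosing freely which neighbour to visit next.

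\appendix

\section{Omitted Proofs}\label{app:proofs}
\begin{proof}[Proof of Lemma~\ref{lem:packed}]
Keep the records sorted by key. Replace each key by its difference $d$ from the previous key, written in a self-delimiting code with $O(\log(2+d))$ bits. There are at most $t$ differences and their sum is at most $n$. By concavity of the logarithm, they take $O(t\log(2+n/t))$ bits in total. A record is read by scanning the list and adding up the differences. An update copies the list into a second buffer and makes the change on the way.
\end{proof}

\section{Matching procedure}\label{app:matching}
This appendix proves Lemma~\ref{lem:matching}. Put
\[
\mu=n/L^4\qquad\text{and}\qquad g=L^{10}.
\]
Throughout, $B$ denotes the bipartite graph between two disjoint sets $U$ and $W$ given by an oracle. We regard an edge of $B$ as an ordered pair $(u,w)$ with $u\in U$ and $w\in W$. Deleting vertices from $B$ gives a graph of the same kind.

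The plan is to find a subgraph of polylogarithmic degree that contains a large matching of $B$, and whose edges can be listed \emph{without calling the oracle}. A local algorithm on this subgraph then needs only a few oracle calls.

\subsection{Rounding}
We use a standard pairwise independent hash family~\cite{CW79}. For example, take the affine maps over the field with $2^{2L+2}$ elements. A seed of $O(\log n)$ bits assigns to each ordered pair $e$ of vertices a $(2L+2)$-bit fraction $\varphi(e)\in[0,1)$. For a random seed these values are uniform and pairwise independent. They can be evaluated with $O(\log n)$ bits, and all seeds can be tried in polynomial time.

Suppose each edge $e$ of a subgraph $H$ of $B$ has a weight $x_e\in\{1,1/2,\dots,2^{-L}\}$. The \emph{load} of a vertex is the total weight of its edges. Call $e$ \emph{marked} if $\varphi(e)<x_e/4$. Call it \emph{lonely} if it is marked and shares no end with another marked edge of $H$. The lonely edges form a matching.

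\begin{lemma}\label{lem:round}
If all loads are at most $1$, the expected number of lonely edges is at least $\frac18\sum_ex_e$.
\end{lemma}
\begin{proof}
The edge $e$ is marked with probability $x_e/4$. Given this, each other edge $f$ is marked with probability $x_f/4$. The other edges at the two ends of $e$ have total weight at most $2$. So with conditional probability at least $1/2$ none of them is marked.
\end{proof}

\subsection{Sheets}
A \emph{sheet} is a subgraph of $G$ specified by a vertex list $S$ with $|S|\le n/g$, a power of two $\Delta\le2^L$, and a seed. It is defined as follows.
\begin{itemize}[itemsep=0pt]
\item Let $\Gamma$ be the set of pairs $(u,w)$ such that $uw\in E$, $w\notin N(S)$, and $u$ has at most $g\Delta$ neighbours outside $N(S)$.
\item Mark a pair $e\in\Gamma$ if $\varphi(e)<1/(4\Delta)$.
\item Call a vertex \emph{overloaded} if it occurs in more than $g^2$ marked pairs.
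\item The sheet consists of the edges $uw$ such that $(u,w)$ is marked and neither $u$ nor $w$ is overloaded.
\end{itemize}
A sheet has maximum degree at most $g^2$ and a description of $O(n/L^9)$ bits. Its definition does not mention $U$ or $W$. Given the description, we can test whether an edge is in the sheet in polynomial time with $O(\log n)$ additional bits and no oracle calls.

\begin{lemma}\label{lem:sheet}
In polynomial time and $O(n/L^3)$ bits we can compute one of the following:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item a vertex cover of $B$ with fewer than $\mu$ vertices; or
\item a sheet that contains a matching of $B$ with at least $n/(100L^5)$ edges. In this case we can also enumerate the edges of this matching.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Choosing $\Delta$.} Let $B_0=B$. For $i=0,\dots,L$, let $Y_i$ be the set of vertices of degree more than $2^{L-i-1}$ in $B_i$, and let $B_{i+1}=B_i-Y_i$. Then $B_i$ has maximum degree at most $2^{L-i}$, and $B_{L+1}$ has no edges. We count $Y_i$ before storing it, and we stop at the first $i$ with $|Y_i|\ge\mu/(L+1)$. So fewer than $\mu$ vertices are ever stored, which takes $O(n/L^3)$ bits.

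If we never stop, the union of the sets $Y_i$ is the vertex cover in~(i). Otherwise put $B'=B_i$ and $\Delta=2^{L-i}$. Then $B'$ has maximum degree at most $\Delta$, and
\[
|E(B')|\ge\frac12\,|Y_i|\,\frac\Delta2\ge\frac{\mu\Delta}{4(L+1)}.
\]

\emph{Choosing $S$.} Let $U'$ and $W'$ be the two sides of $B'$. Start with $S=\emptyset$. While some $u\in U'$ has more than $g\Delta$ neighbours in $G$ outside $N(S)$, add $u$ to $S$. Each addition enlarges $N(S)$ by more than $g\Delta$. Hence $|S|\le n/(g\Delta)$.

Let $B''$ consist of the edges $(u,w)$ of $B'$ with $w\notin N(S)$. By the stopping condition, all edges of $B''$ belong to $\Gamma$. Every edge of $G$ between $U'$ and $W'$ is an edge of $B'$, so each vertex of $S$ has at most $\Delta$ neighbours in $W'$. Thus $|N(S)\cap W'|\le n/g$, and
\[
|E(B'')|\ge|E(B')|-n\Delta/g.
\]

\emph{Choosing the seed.} Give every edge of $B''$ the weight $1/\Delta$. All loads are at most $1$, and an edge of $B''$ is marked in the sense of Lemma~\ref{lem:round} exactly when it is marked as a pair of $\Gamma$. The expected number of lonely edges of $B''$ is therefore at least $|E(B'')|/(8\Delta)$.

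Since $|\Gamma|\le ng\Delta$, the expected number of marked pairs is at most $ng/4$. So the expected number of overloaded vertices is at most $n/(2g)$. Each overloaded vertex meets at most one lonely edge. The lonely edges with no overloaded end form a matching of $B$ inside the sheet, and its expected size is at least
\[
\frac{\mu}{32(L+1)}-\frac n{8g}-\frac n{2g}\ \ge\ \frac n{100L^5}.
\]
Given the stored lists and a seed, we can test whether an edge belongs to this matching in polynomial time with $O(\log n)$ further bits. We try all seeds and keep one that gives the largest matching.
\end{proof}

\subsection{A constant fraction of a maximum matching}
\begin{lemma}\label{lem:stage}
Let $|U|\le a$. In polynomial time and $O\big(a\log(2+n/a)+n/L^3\big)$ bits we can compute a string of $O(n/L^4)$ bits that determines a matching of $B$ of size at least $(\nu(B)-\mu)/64$. Given the string, the mate of a vertex can be found in polynomial time and polylogarithmic space with $2^{O(\lambda^2)}$ oracle calls.
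\end{lemma}
\begin{proof}
\emph{Collecting sheets.} We build a matching $M^*$ of $B$, of which we store only the vertex set $A$. It has at most $2a$ vertices and is kept as a packed list. Starting from $A=\emptyset$, we repeatedly apply Lemma~\ref{lem:sheet} to $B-A$. In case~(ii) we keep the sheet and add its matching to $M^*$. The new vertices are first collected in a second packed list and then merged into $A$. In case~(i) we stop.

Case~(ii) occurs at most $100L^5$ times. So the descriptions of all the sheets take $O(n/L^4)$ bits. When we stop, $A$ together with fewer than $\mu$ further vertices covers $B$. Hence $\nu(B)\le2|M^*|+\mu$.

Let $H$ consist of the edges of $B$ that lie in at least one of the sheets. It contains $M^*$, so $\nu(H)\ge(\nu(B)-\mu)/2$. Let $D$ be the smallest power of two with $D\ge100L^5g^2$. The union of the sheets has maximum degree at most $D$, and $\log D=O(\lambda)$. We now discard $A$.

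\emph{Matching in $H$.} Give every edge of $H$ the weight $1/D$. Repeat the following $\log D$ times: simultaneously double the weight of every edge both of whose ends have load at most $1/2$. Loads never decrease and never exceed $1$.

At the end, every edge has an end with load more than $1/2$. Otherwise the edge would have been doubled every time, and its own weight would be $1$. So the vertices with load more than $1/2$ cover $H$, and there are at least $\nu(H)$ of them. The total weight is half the sum of the loads, so it is at least $\nu(H)/4$. By Lemma~\ref{lem:round}, some seed gives at least $\nu(H)/32\ge(\nu(B)-\mu)/64$ lonely edges. These edges form our matching. The string consists of the descriptions of the sheets and this seed.

\emph{Finding a mate.} To list the edges of $H$ at a vertex, we first find its at most $D$ neighbours in the sheets, which needs no oracle call. We then call the oracle for the vertex and for these neighbours.

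The weight of an edge after $i$ doubling steps is determined by the weights, after $i-1$ steps, of the at most $2D$ edges at its ends. The mate of $v$ is determined by the seed and the final weights of the $O(D^2)$ edges that meet $v$ or a neighbour of $v$ in $H$. A direct recursion thus has depth $O(\log D)$ and makes $D^{O(\log D)}=2^{O(\lambda^2)}$ recursive calls and oracle calls. It takes polynomial time and polylogarithmic space. With this routine we can count the lonely edges for every seed, and so find the best seed.
\end{proof}

\subsection{A nearly maximal matching}
\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Let $B^{(0)}=B$. For $i=0,\dots,t-1$, apply Lemma~\ref{lem:stage} to $B^{(i)}$ to get a matching $M_i$, and let $B^{(i+1)}=B^{(i)}-V(M_i)$. Here $t=O(\lambda)$ is the least integer with $(63/64)^t\le L^{-4}$. Let $M$ be the union of the matchings $M_i$, and let $\sigma$ be the concatenation of their strings. Then $\sigma$ has $O(n\lambda/L^4)=O(n/L^3)$ bits.

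One oracle call for $B^{(i+1)}$ is answered by one oracle call for $B^{(i)}$ and one mate query for $M_i$. This makes $2^{O(\lambda^2)}$ oracle calls for $B^{(i)}$. Unfolding all $t$ levels, an oracle call for any $B^{(i)}$, or a mate query for $M$, makes $2^{O(\lambda^3)}$ calls in total, including those to the original oracle. Since $2^{O(\lambda^3)}\le n$ for large $n$, it takes polynomial time. The space is polylogarithmic at each of the $t$ levels. This proves~(b). It also shows that the $t$ applications of Lemma~\ref{lem:stage} run within the stated time and space.

Any matching of $B^{(i+1)}$ together with $M_i$ is a matching of $B^{(i)}$. Hence $\nu(B^{(i+1)})\le\nu(B^{(i)})-|M_i|$, and Lemma~\ref{lem:stage} gives
\[
\nu(B^{(i+1)})-\mu\le\tfrac{63}{64}\big(\nu(B^{(i)})-\mu\big).
\]
It follows that $\nu(B^{(t)})\le\mu+n/L^4=2\mu$. We compute a maximal matching of $B^{(t)}$ greedily, storing it explicitly in $O(\mu L)=O(n/L^3)$ bits, and let $X$ be its vertex set. Then $|X|\le4\mu=4n/L^4$, and $X$ covers every edge of $B^{(t)}$. These are exactly the edges of $B$ with both ends unmatched by $M$. This proves~(a).
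\end{proof}

\end{document}
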